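\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{float}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quadro-quadric Cremona transformations of $\p^4$]{Quadro-quadric Cremona transformations of $\p^4$\\ via the factorization of the norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pirio and Russo that $\p^4$ has exactly sixteen quadro-quadric Cremona transformations up to linear equivalence. Unique factorization and linear algebra replace both the $JC$-correspondence and the structure theory of Jordan algebras.
\end{abstract}

\maketitle

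\section*{Introduction}

Birational maps of projective space defined by quadrics have been studied since the early days of the theory of Cremona transformations (see \cite{Hudson}). Those of $\p^3$ were classified by Pan, Ronga and Vust \cite{PRV}. Those of $\p^4$ were investigated by Semple \cite{Semple}, and Bruno and Verra \cite{BV} returned to the \emph{quadro-quadric} ones, whose inverse is quadratic too. These two works describe three general quadro-quadric maps of $\p^4$ but do not list their degenerations.

The full list is due to Pirio and Russo and is the main result of \cite{PR}: \emph{up to linear equivalence, there are exactly sixteen quadro-quadric Cremona transformations of $\p^4$, namely the involutions of Table \ref{T} below}. Their proof starts from the $JC$-correspondence of \cite{XJC}, which turns the problem into the classification of Jordan algebras of rank three and dimension five. It then uses the splitting of the radical, the classification of semi-simple Jordan algebras, Peirce decompositions and results on nilalgebras. The case of a three-dimensional radical gives seven of the sixteen maps and takes several more pages, for which the arXiv version of \cite{PR} refers to a separate manuscript. We know of no other proof. The structure theorems of \cite{PRss} rest on the same correspondence, and Grassi and Massarenti \cite{GrMa}, who recently found the components of the space of all quadratic Cremona transformations of $\p^4$, quote the quadro-quadric case from earlier work.

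We work directly with the identity $F'(F(v))=N(v)v$ which says that two quadratic maps $F$ and $F'$ are projectively inverse to each other. The Jacobian determinant of $F$ has degree five and divides a power of the cubic form $N$. Hence $N$ has a linear factor, and such a factor provides coordinates in which $F$ can be read off. More precisely, we
\begin{itemize}
\item match the linear factors of $N$ with those of the cubic form of the inverse map (Section \ref{S:factors});
\item deduce, in any dimension, a normal form for $F$ when $N$ is a cube and another when $N$ has a simple linear factor (Sections \ref{S:cube} and \ref{S:simple});
\item obtain from these two forms the sixteen maps of $\p^4$, and tell them apart (Sections \ref{S:five} to \ref{S:thm});
\item check the further data tabulated in \cite{PR}: Jordan structure, radical, type and multidegree (Section \ref{S:data}).
\end{itemize}
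The classification quotes no outside result and does not depend on the last item. We do not discuss the list for $\p^5$ that is stated without proof in \cite{PR}.

Some ingredients are known. The identities \eqref{E:inv} and \eqref{E:norm}, and the fact that $N$ is singular along the base locus, are in \cite{XJC}. That the Jacobian divides a power of $N$ is a general fact about Cremona maps, see \cite{RS}. Proposition \ref{P:simple} is modelled on the Peirce decomposition with respect to one idempotent. Lemma \ref{L:nil}, of which we include a proof, is due to Gerstenhaber and Myung \cite{GeMy}; see also \cite[Proposition 3.1]{BF}.

\section{Notation and definitions}

Let $V$ and $V'$ be complex vector spaces of dimension $n$. A birational map $f:\p(V)\dashrightarrow\p(V')$ is \emph{quadro-quadric} if $f$ and $f^{-1}$ are induced by homogeneous quadratic maps $F:V\to V'$ and $F':V'\to V$, each having components without common factor. The set of these maps is denoted by ${\bf Bir}_{2,2}(\p^{n-1})$. Since $F'(F(v))$ is proportional to $v$, and similarly in the other order, there are nonzero cubic forms $N$ and $N'$ with
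\begin{equation}\label{E:inv}
F'(F(v))=N(v)\,v,\qquad F(F'(v'))=N'(v')\,v'.
\end{equation}
Computing $F\circ F'\circ F$ and $F'\circ F\circ F'$ in two ways gives
\begin{equation}\label{E:norm}
N'\circ F=N^2,\qquad N\circ F'=N'^2.
\end{equation}
We call $N$ the \emph{norm} of $F$. The words ``by symmetry'' refer to the exchange of primed and unprimed objects.

Two maps are \emph{linearly equivalent} if they differ by projective transformations of the source and of the target. Let $\Lambda\subset{\rm Sym}^2(V^*)$ be the span of the components of $F$. Classifying $f$ up to linear equivalence means classifying $\Lambda$ up to a linear change of variables, and $\Lambda$ determines $N$ up to a scalar. We write $F_1,\dots,F_{16}$ for the maps of Table \ref{T}, numbered as in \cite{PR}, and $\Lambda_1,\dots,\Lambda_{16}$ for their spans. The kernel of a quadratic form is that of its polar bilinear form.

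\section{Normal forms for quadro-quadric Cremona transformations with reducible norm}

\subsection{The linear factors of the norm}\label{S:factors}

\begin{lemma}\label{L:red}
If $3\nmid n$, then $N$ is the cube of a linear form or has a simple linear factor.
\end{lemma}

\begin{proof}
Differentiating \eqref{E:inv} gives $dF'_{F(v)}\circ dF_v=N(v)\id+\,dN_v(\cdot)\,v$. Since $dN_v(v)=3N(v)$, the right-hand side has determinant $4N(v)^n$. So $\det dF$ is a form of degree $n$ dividing $N^n$. If $N$ were irreducible, this degree would be a multiple of $3$. Thus $N$ is reducible, and a reducible cubic form is of one of the two stated kinds.
\end{proof}

\begin{lemma}\label{L:factors}
Let $\ell,\lambda$ denote linear forms on $V$.
\begin{enumerate}
\item[(a)] If $F(o)=0$, then $N(v+\tau o)$ has degree at most $1$ in $\tau$ for every $v\in V$.
\item[(b)] If $\ell^2$ divides $N$, then $\ell\circ F'$ vanishes wherever $N'$ does.
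\item[(c)] If $N=\lambda q$, then $N'=\lambda'q'$ with $\lambda'$ linear, $\lambda\circ F'=q'$ and $\lambda'\circ F=q$. If $\lambda\nmid q$, then $\lambda'\nmid q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $F(v+\tau o)$ has degree at most $1$ in $\tau$, so $N(v+\tau o)^2$ has degree at most $3$ by \eqref{E:norm}.

(b) By (a), $\ell$ vanishes at every zero of $F$. By \eqref{E:inv}, $F'(v')$ is such a zero when $N'(v')=0$.

(c) Put $q'=\lambda\circ F'$, so that $q'\circ F=\lambda N=\lambda^2q$. By \eqref{E:norm} we have $N'^2=q'\cdot(q\circ F')$, hence $q'$ divides $N'$ if it is square-free. Otherwise $q'=\ell'^2$. Then $\lambda^2q=(\ell'\circ F)^2$, so $q=\ell^2$ is a square and $N'=\pm\,\ell'\cdot(\ell\circ F')$. By (b), $\ell'$ divides $\ell\circ F'$, and again $q'$ divides $N'$.

Write $N'=\lambda'q'$. Composing with $F$ gives $\lambda^2q^2=(\lambda'\circ F)\,\lambda^2q$, that is, $\lambda'\circ F=q$. Finally, if $\lambda'\mid q'$ then $\lambda'^2\mid N'$. By (b) and symmetry, $q=\lambda'\circ F$ then vanishes wherever $N$ does, so $\lambda\mid q$.
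\end{proof}

\subsection{The normal form attached to a triple factor}\label{S:cube}

\begin{prop}\label{P:cube}
If $N=\lambda^3$, then $V$ and $V'$ can be identified with $\C\oplus E$ so that
$$F(\lambda,a)=(\lambda^2,\ \lambda a+a^2),$$
where $E$ carries a commutative bilinear product with $a\cdot a^2=0$ for all $a\in E$.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:factors}(c) with $q=\lambda^2$. From $q'^3=N\circ F'=\lambda'^2q'^2$ we get $q'=\lambda'^2$. Hence $F$ and $F'$ restrict to mutually inverse maps of degree at most $2$ between the affine hyperplanes $\lambda=1$ and $\lambda'=1$. Choose corresponding origins in them, and identify both with one vector space $E$ by the differential of $F$ at the origin. The first map becomes $a\mapsto a+a^2$ for some commutative product on $E$. The terms of degree at most $2$ in the composition show that its inverse is $a\mapsto a-a^2$. The terms of degree $3$ then give $a\cdot a^2=0$.
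\end{proof}

\subsection{The normal form attached to a simple factor}\label{S:simple}

\begin{prop}\label{P:simple}
If $N=\lambda q$ with $\lambda\nmid q$, there are decompositions $V=\C\oplus S\oplus W$ and $V'=\C\oplus S\oplus W'$ such that $q$ is a form on $S$ and
$$
F(\lambda,s,w)=\big(q(s),\ \lambda s+D(w),\ P_sw\big),\qquad
F'(\lambda',s,w')=\big(q(s),\ \lambda's+D'(w'),\ P'_sw'\big).
$$
Here $D$ and $D'$ are quadratic, the linear maps $P_s:W\to W'$ and $P'_s:W'\to W$ depend linearly on $s$, and
\begin{align*}
&{\rm(i)}\ \ P'_sP_s=q(s)\id, &&{\rm(ii)}\ \ D(w)\in\ker q,\\
&{\rm(iii)}\ \ D'(P_sw)=-q(s)D(w), &&{\rm(iv)}\ \ P'_{D(w)}P_sw=0.
\end{align*}
\end{prop}

\begin{proof}
By Lemma \ref{L:factors}(c), the hypothesis is symmetric. Choose $p\in V$ with $\lambda(p)=0$ and $q(p)=1$. Then $o'=F(p)$ satisfies $\lambda'(o')=1$ and $F'(o')=0$. By symmetry there is $o\in V$ with $\lambda(o)=1$ and $F(o)=0$. Write $V=\C o\oplus H$ and $V'=\C o'\oplus H'$, where $H=\ker\lambda$ and $H'=\ker\lambda'$. In these coordinates $F$ has no term in $\lambda^2$, and $q$ does not involve $\lambda$ by Lemma \ref{L:factors}(a). Thus
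$$
F(\lambda,h)=\big(q(h),\ \lambda Ah+B(h)\big),\qquad F'(\lambda',h')=\big(q'(h'),\ \lambda'A'h'+B'(h')\big),
$$
with $A,A'$ linear and $B,B'$ quadratic. The first identity \eqref{E:inv} becomes
\begin{align}
q'\big(\lambda Ah+B(h)\big)&=\lambda^2q(h),\label{E:1}\\
q(h)\,A'\big(\lambda Ah+B(h)\big)+B'\big(\lambda Ah+B(h)\big)&=\lambda\,q(h)\,h.\label{E:2}
\end{align}
We compare powers of $\lambda$.

The terms in $\lambda^2$ give $q'\circ A=q$ and $B'\circ A=0$. By symmetry $q\circ A'=q'$ and $B\circ A'=0$. Putting $h=A'h'$ in \eqref{E:2} and cancelling $\lambda q'(h')$, we get $A'AA'=A'$. By symmetry $AA'A=A$. Hence $A$ and $A'$ induce inverse isomorphisms between $\im A'$ and $\im A$. We identify these two spaces and call them $S$. Then
$$H=S\oplus W,\qquad H'=S\oplus W',\qquad\text{where } W=\ker A,\quad W'=\ker A',$$
and $A,A'$ are the projections onto $S$. In particular $q$ and $q'$ are the same form on $S$. As $B$ vanishes on $S$, we can write
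$$B(s,w)=\big(C_sw+D(w),\ P_sw+Q(w)\big),$$
with $C_sw$ and $P_sw$ bilinear in $(s,w)$ and $D,Q$ quadratic. We write $B'$ in the same way.

The terms in $\lambda$ of \eqref{E:2} now read
$$C'_s\big(P_sw+Q(w)\big)=0,\qquad P'_s\big(P_sw+Q(w)\big)=q(s)\,w.$$
Separating the degrees in $w$ gives (i), $C'_sP_s=0$ and $P'_sQ(w)=0$. Since $\dim W=\dim W'$, both $P_s$ and $P'_s$ are invertible for general $s$ by (i). So $C'=0$ and $Q=0$, and by symmetry $C=0$ and $Q'=0$. This proves the formulas for $F$ and $F'$. Lastly, the term in $\lambda$ of \eqref{E:1} gives (ii), and the constant term of \eqref{E:2} gives (iii) and (iv).
\end{proof}

\section{An elementary description of ${\bf Bir}_{2,2}(\p^4)$}

From now on $n=5$. By Lemma \ref{L:red}, one of the two normal forms applies to $F$. In each case we find coordinates $x,y,z,t,u$ on $V$ in which $\Lambda$ is one of the $\Lambda_k$.

\subsection{Transformations whose norm is a cube}\label{S:five}

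\begin{lemma}\label{L:nil}
Let $E$ be a commutative algebra of dimension $4$ in which $a\cdot a^2=0$ for all $a$. Then $a^2\cdot b=0$ for all $a,b$.
\end{lemma}

\begin{proof}
Let $L_a$ be the multiplication by $a$. Polarizing $a\cdot a^2=0$ gives $L_{ac}=-L_aL_c-L_cL_a$. Taking $c=a$ and then $c=a^2$, we find $L_{a^2}=-2L_a^2$ and $L_a^3=0$. Suppose that $L_{a^2}\neq0$. Then $L_a$ has Jordan blocks of sizes $3$ and $1$, so
$$a^2\in\ker L_a\cap\im L_a=\im L_a^2=\im L_{a^2}.$$
Thus $a^2=a^2\cdot b=L_b(a^2)$ for some $b$. As $L_b$ is nilpotent, $a^2=0$, a contradiction.
\end{proof}

Let $F$ be as in Proposition \ref{P:cube} and put $x=\lambda$. Write $E=E_0\oplus K$, where $K$ is the span of the squares. By the lemma, $a^2$ depends only on the component of $a$ in $E_0$. So squaring is given by $r=\dim K$ linearly independent quadratic forms in $4-r$ variables, which forces $r\leq2$. Also $r\neq0$, since $x$ does not divide $F$.

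If $r=1$, then $\Lambda=\langle x^2,xy,xz,xt,\,xu+g(y,z,t)\rangle$. This gives $\Lambda_3$, $\Lambda_4$ or $\Lambda_5$ according as $g$ has rank $1$, $2$ or $3$.

If $r=2$, then $\Lambda=\langle x^2,xy,xz,\,xt+g_1(y,z),\,xu+g_2(y,z)\rangle$. A change of the coordinates $t,u$ replaces $g_1,g_2$ by any basis of their pencil. In the plane of binary quadratic forms, this pencil is a line tangent or secant to the conic of squares. We may therefore take it to be $\langle y^2,yz\rangle$ or $\langle(y+z)^2,(y-z)^2\rangle=\langle y^2+z^2,yz\rangle$. This gives $\Lambda_1$ or $\Lambda_2$.

\subsection{Transformations whose norm has a simple linear factor}\label{S:eleven}

Let $F$ be as in Proposition \ref{P:simple}, so that $\dim S+\dim W=4$ and $q\neq0$. If $\dim S=1$, then $D=0$ by (ii) and the coordinate on $S$ divides $F$, which is excluded. Hence $\dim W\leq2$.
\smallskip

Suppose that $W=0$. Then $\Lambda=\langle q\rangle+\lambda S^*$. This gives $\Lambda_{12}$ (with $y=\lambda$) if $q$ has rank $1$, and $\Lambda_{14}$, $\Lambda_{15}$ or $\Lambda_{16}$ (with $x=\lambda$) if $q$ has rank $2$, $3$ or $4$.
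\smallskip

Suppose that $\dim W=1$, and identify $W$ and $W'$ with $\C$, with coordinate $u$. Then $P_s$ and $P'_s$ are linear forms on $S$ with product $q$. Moreover $D(u)=u^2d$ and $D'(u)=u^2d'$ with $d,d'\in S$, and (iii) reads $P_s\,d'=-P'_s\,d$.
\begin{itemize}
\item If the two forms are independent, then $d=0$. Take coordinates $(x,y,t)$ on $S$ with $P'_s=x$ and $P_s=y$, and put $z=\lambda$. Then $\Lambda=\langle xy,xz,yz,zt,yu\rangle=\Lambda_{13}$.
\item If they are proportional, by (ii) there are coordinates $(x,z,t)$ on $S$ with $q=x^2$ and $d=(0,-c,0)$, where $c\in\{0,1\}$. With $y=\lambda$ we get $\Lambda=\langle x^2,xy,\,yz-cu^2,\,yt,xu\rangle$, which is $\Lambda_{10}$ or $\Lambda_{11}$.
\end{itemize}
\smallskip

Suppose that $\dim W=2$. Take coordinates $(\alpha,\beta)$ on $S$ with $q=\alpha^2-c\beta^2$, where $c\in\{0,1\}$, and identify $W'$ with $W$ by the isomorphism $P_{(1,0)}$. By (i),
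$$P_s=\alpha\id+\beta\theta,\qquad P'_s=\alpha\id-\beta\theta,\qquad\theta^2=c\id$$
for some endomorphism $\theta$ of $W$. Let $(t,u)$ be coordinates on $W$.
\begin{itemize}
\item If $c=1$, then $D=0$ by (ii). Changing the sign of $\beta$ if necessary, we may take $\theta={\rm diag}(-1,1)$ or $\theta=\id$. Put $(x,y,z)=(\lambda,\alpha+\beta,\alpha-\beta)$. In the first case $\Lambda=\langle yz,xy,xz,zt,yu\rangle=\Lambda_{13}$. In the second $\Lambda=\langle xz\rangle+y\langle x,z,t,u\rangle$, which is equivalent to $\Lambda_{14}$.
\item If $c=0$, put $(x,y,z)=(\alpha,\lambda,\beta)$. By (ii), $D=(0,\delta)$ for a quadratic form $\delta$ on $W$, and (iv) gives $\delta(w)\,\theta w=0$. If $\theta=0$, then $\Lambda=\langle x^2,xy,\,yz+\delta(t,u),\,xt,xu\rangle$. This gives $\Lambda_6$, $\Lambda_7$ or $\Lambda_8$ according as $\delta$ has rank $0$, $1$ or $2$. If $\theta\neq0$, then $\delta=0$ and we may take $\theta(t,u)=(0,-2t)$. Then $\Lambda=\langle x^2,xy,yz,xt,\,xu-2zt\rangle=\Lambda_9$.
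\end{itemize}

\subsection{The sixteen transformations}\label{S:thm}

We can now conclude.

\begin{thm}[Pirio--Russo \cite{PR}]\label{T:main}
The maps $F_1,\dots,F_{16}$ of Table \ref{T} define quadro-quadric involutions of $\p^4$. Every element of ${\bf Bir}_{2,2}(\p^4)$ is linearly equivalent to exactly one of them.
\end{thm}

\begin{table}[H]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c||c|c|c|}\hline
$k$ & $F_k(x,y,z,t,u)$ & Norm $N$ & $\Lambda_k|_{x=0}$ & $\dim R$ & Type & Multidegree\\ \hline\hline
1 & $(x^2,-xy,-xz,\,y^2-xt,\,2yz-xu)$ & $x^3$ & $y\langle y,z\rangle$ & 4 & II & $(2,3,2)$\\
2 & $(x^2,-xy,-xz,\,y^2+z^2-xt,\,2yz-xu)$ & $x^3$ & $\langle y^2+z^2,yz\rangle$ & 4 & III & $(2,4,2)$\\
3 & $(x^2,-xy,-xz,-xt,\,y^2-xu)$ & $x^3$ & $\langle y^2\rangle$ & 4 & I & $(2,2,2)$\\
4 & $(x^2,-xy,-xz,-xt,\,y^2+z^2-xu)$ & $x^3$ & $\langle y^2+z^2\rangle$ & 4 & I & $(2,2,2)$\\
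5 & $(x^2,-xy,-xz,-xt,\,y^2+z^2+t^2-xu)$ & $x^3$ & $\langle y^2+z^2+t^2\rangle$ & 4 & I & $(2,2,2)$\\ \hline
6 & $(xy,x^2,-yz,-xt,-xu)$ & $x^2y$ & $\langle yz\rangle$ & 3 & I & $(2,2,2)$\\
7 & $(xy,x^2,\,t^2-yz,-xt,-xu)$ & $x^2y$ & $\langle t^2-yz\rangle$ & 3 & I & $(2,2,2)$\\
8 & $(xy,x^2,\,t^2+u^2-yz,-xt,-xu)$ & $x^2y$ & $\langle t^2+u^2-yz\rangle$ & 3 & I & $(2,2,2)$\\
9 & $(xy,x^2,-yz,-xt,\,2zt-xu)$ & $x^2y$ & $z\langle y,t\rangle$ & 3 & II & $(2,3,2)$\\
10 & $(xy,x^2,-yz,-yt,-xu)$ & $x^2y$ & $y\langle z,t\rangle$ & 3 & II & $(2,3,2)$\\
11 & $(xy,x^2,\,u^2-yz,-yt,-xu)$ & $x^2y$ & $\langle u^2-yz,yt\rangle$ & 3 & III & $(2,4,2)$\\
12 & $(xy,x^2,-yz,-yt,-yu)$ & $x^2y$ & $y\langle z,t,u\rangle$ & 3 & I & $(2,2,2)$\\ \hline
13 & $(yz,xz,xy,-zt,-yu)$ & $xyz$ & & 2 & II & $(2,3,2)$\\
14 & $(y^2+z^2,xy,-xz,-xt,-xu)$ & $x(y^2+z^2)$ & & 2 & I & $(2,2,2)$\\ \hline
15 & $(y^2+z^2+t^2,xy,-xz,-xt,-xu)$ & $x(y^2+z^2+t^2)$ & & 1 & I & $(2,2,2)$\\ \hline
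16 & $(y^2+z^2+t^2+u^2,xy,-xz,-xt,-xu)$ & $x(y^2+z^2+t^2+u^2)$ & & 0 & I & $(2,2,2)$\\ \hline
\end{tabular}
\medskip
\caption{The sixteen involutions. The last three columns are treated in Section \ref{S:data}.}\label{T}
\end{table}

\begin{proof}
The components of $F_k$ have no common factor, and substitution gives $F_k(F_k(v))=N(v)v$ with $N$ as listed. Sections \ref{S:five} and \ref{S:eleven} show that the list is complete. It remains to distinguish its members.

The norm separates the five blocks of the table. Within either of the first two blocks, an equivalence preserves the multiple component $x=0$ of $N=0$. In the second block it also preserves the simple component $y=0$. The restriction $\Lambda_k|_{x=0}$ then determines $k$. Indeed, the one-dimensional restrictions in a block have different ranks, and only $k=12$ gives dimension three. Among the pencils, those for $k=2,11$ have no common factor and those for $k=1,9,10$ have one. This factor is $y$ for $k=10$ but not for $k=9$.

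Finally, $\Lambda_{14}$ contains four independent multiples of the factor $x$ of its norm, whereas $\Lambda_{13}$ contains at most three independent multiples of each of $x$, $y$ and $z$.
\end{proof}

\subsection{Jordan algebras, types and multidegrees}\label{S:data}

The table of \cite{PR} records some further properties of the sixteen explicit maps. For completeness we check them here.
\medskip

\noindent\emph{Jordan algebras.} Let $N$ be a cubic form on $V$, let $N(e)=1$, and put $T(v,w)=-(\partial_v\partial_w\log N)(e)$. Suppose that a quadratic map $F:V\to V$ satisfies
$$F(F(v))=N(v)v,\qquad T(F(v),w)=dN_v(w),\qquad dF_e(v)=dN_e(v)\,e-v.$$
Then $V$ is a Jordan algebra of rank at most $3$ with unit $e$, norm $N$, adjoint $F$ and trace form $T$ \cite[II.4.2]{McC}. For $F_k$, take $e=(1,0,0,0,0)$ if $k\leq5$, $e=(1,1,1,0,0)$ if $k=13$, and $e=(1,1,0,0,0)$ otherwise. For $N=x^3$, $x^2y$, $xyz$ and $x(y^2+g(z,t,u))$, the form $T(v,v)$ is respectively
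$$3x^2,\qquad 2x^2+y^2,\qquad x^2+y^2+z^2,\qquad x^2+2y^2-2g,$$
and the identities follow by inspection. The rank is exactly $3$, because in lower rank the inversion is projectively linear. In characteristic zero the radical $R$ is the kernel of the trace form (see \cite{BK}), which gives the column $\dim R$.
\medskip

\noindent\emph{Hilbert polynomials and multidegrees.} Let $\mathcal I$ be the ideal generated by $\Lambda_k$ and $\mathcal B_k$ the base scheme that it defines. Put $\ell=y$ for $k=12,13$ and $\ell=x$ otherwise. The components of $F_k$ divisible by $\ell$ span a space $\ell U$, and the others span a space $\Pi$ contained in the ideal $(U)$. In the rows marked I, $\dim U=4$ and $\dim\Pi=1$. In the other rows $\dim U=3$, and $\Pi$ restricts on $\ell=0$ to a pencil with a fixed plane (II) or without one (III).

In the latter rows, the relations modulo $\ell$ between the two generators of $\Pi$ are the multiples of a single one. It lifts to an exact relation except for $k=1$ and $k=9$, where we have
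$$2z(y^2-xt)-y(2yz-xu)=x(yu-2zt),\qquad 2t\cdot yz-y(2zt-xu)=x\cdot yu.$$
Both right-hand sides lie in $\ell\cdot(U)$. So $(\mathcal I:\ell)=(U)$ in all sixteen cases. The Hilbert polynomial of $\mathcal B_k$ at $m$ is therefore that of the linear space $U=0$ at $m-1$, plus that of $\mathcal B_k\cap\{\ell=0\}$ at $m$. This gives
$$h_{\rm I}(m)=(m+1)^2+1,\qquad h_{\rm II}(m)=\tbinom{m+2}{2}+2m,\qquad h_{\rm III}(m)=5m.$$
Accordingly a general plane meets $\mathcal B_k$ in a scheme of length $2$, $1$ or $0$. Such a scheme is a local complete intersection, so it is cut out locally on the plane by two general members of $\Lambda_k$. By B\'ezout's theorem these meet in $2$, $3$ or $4$ further points of the plane. This number is the middle entry of the multidegree.
\medskip

\noindent\emph{Types.} In \cite{PR}, the type of a map records the component of the Hilbert scheme on which its base scheme lies, and the types I, II, III are those of the models $F_{16}$, $F_{13}$, $F_{11}$. We show that each $\mathcal B_k$ is a flat limit of schemes projectively equivalent to the base scheme of its model. It suffices to obtain $\Lambda_k$ as a limit of systems equivalent to the model. Indeed, the flat limit of their base schemes is then contained in $\mathcal B_k$ and has the same Hilbert polynomial.

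For type I, the systems $\ell U+\langle\pi\rangle$ with $\dim U=4$, $\pi\in(U)$ and $\ell\nmid\pi$ form an irreducible family whose general member is equivalent to $\Lambda_{16}$. For types II and III, the spans of the components of the following maps have the indicated limits as $\eps\to0$:
\begin{align*}
F_{13}(x+\eps z,\,x,\,y,\,t,\,u)&\longrightarrow\Lambda_{10},\\
F_{13}(y,\,x,\,x+2\eps z,\,t,\,t+\eps u)&\longrightarrow\Lambda_{9},\\
F_{9}(x,\,x+\eps y,\,y-\eps t,\,z,\,u)&\longrightarrow\Lambda_{1},\\
F_{11}(x,\,x+\eps y,\,u,\,y-\eps t,\,z)&\longrightarrow\langle x^2,xy,xz,\,y^2-xt,\,z^2-xu\rangle.
\end{align*}
The last system is equivalent to $\Lambda_2$ by Section \ref{S:five}. This accounts for every entry of Table \ref{T}.

\begin{thebibliography}{99}

\bibitem{BK} H. Braun, M. Koecher, \emph{Jordan-Algebren}, Springer, 1966.

\bibitem{BV} A. Bruno, A. Verra, \emph{The quadro-quadric Cremona transformations of $\p^4$ and $\p^5$}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Natur. \textbf{35} (2011).

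\bibitem{BF} D. Burde, A. Fialowski, \emph{Jacobi--Jordan algebras}, Linear Algebra Appl. \textbf{459} (2014), 586--594; arXiv:1404.5435.

\bibitem{GeMy} M. Gerstenhaber, H. C. Myung, \emph{On commutative power-associative nilalgebras of low dimension}, Proc. Amer. Math. Soc. \textbf{48} (1975), 29--32.

\bibitem{GrMa} G. Grassi, A. Massarenti, \emph{Quadratic Cremona transformations of $\p^4$}, arXiv:2608.18646 (2026).

\bibitem{Hudson} H. P. Hudson, \emph{Cremona transformations in plane and space}, Cambridge University Press, 1927.

\bibitem{McC} K. McCrimmon, \emph{A taste of Jordan algebras}, Universitext, Springer, 2004.

\bibitem{PRV} I. Pan, F. Ronga, T. Vust, \emph{Transformations birationnelles quadratiques de l'espace projectif complexe \`a trois dimensions}, Ann. Inst. Fourier \textbf{51} (2001), 1153--1187.

\bibitem{PRss} L. Pirio, F. Russo, \emph{Quadro-quadric Cremona maps and varieties 3-connected by cubics: semi-simple part and radical}, Internat. J. Math. \textbf{24} (2013).

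\bibitem{PR} L. Pirio, F. Russo, \emph{Quadro-quadric Cremona transformations in low dimensions via the $JC$-correspondence}, Ann. Inst. Fourier \textbf{64} (2014), 71--111; arXiv:1204.0428.

\bibitem{XJC} L. Pirio, F. Russo, \emph{The $XJC$-correspondence}, J. Reine Angew. Math. \textbf{716} (2016), 229--250; see also arXiv:1109.3573.

\bibitem{RS} Z. Ramos, A. Simis, \emph{Symbolic powers of perfect ideals of codimension 2 and birational maps}, J. Algebra \textbf{413} (2014), 153--197.

\bibitem{Semple} J. G. Semple, \emph{Cremona transformations of space of four dimensions by means of quadrics, and the reverse transformations}, Philos. Trans. Roy. Soc. London Ser. A \textbf{228} (1929), 331--376.

\end{thebibliography}

\end{document}
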